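\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\End}{\operatorname{End}}

\title{One Sum per Element:\\A Short Proof of Linear-Time Ring and Field Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given the addition and multiplication tables of an $n$-element set, we want to know whether they describe a ring. Ding (2026) showed that this can be decided deterministically in time $O(n^2)$. His algorithm computes a cyclic decomposition of the additive group and rebuilds both tables in the resulting coordinates.

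We give a shorter proof that uses no decomposition and no coordinates. The algorithm greedily writes all but $O(\log n)$ elements as sums of two earlier ones, and then checks $O(n^2)$ instances of the ring axioms. The analysis needs only Lagrange's theorem and the fact that the endomorphisms of an abelian group form a ring. Field verification follows as a corollary.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S$ be a set of $n$ elements with two operations $+$ and $\cdot$, each given by an $n\times n$ table. Is $(S,+,\cdot)$ a ring? The axioms on commutativity, zero and negatives can be read off the tables in time $O(n^2)$, which is linear in the input length. The associative and distributive laws have three variables, and so have $\Theta(n^3)$ instances. This suggests a question:
\begin{center}
Can we verify a ring simply by checking a well-chosen $O(n^2)$ of these instances?
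\end{center}

Light's test (see \cite{CP61}) restricts one variable of the associative law to a generating set, which verifies groups in time $O(n^2\log n)$. Rajagopalan and Schulman~\cite{RS00} test associativity of any operation in randomized time $O(n^2)$. Evra, Gadot, Klein, and Komargodski~\cite{EGKK24} verify groups in deterministic time $O(n^2)$, using the Classification of Finite Simple Groups (CFSG). Building on these results, Dudek et al.~\cite{DFG26} reached time $O(n^2)$ deterministically for fields and with randomization for rings.

Ding~\cite{Din26} then removed both the randomness and CFSG. His proof rests on the structure theorem for finite abelian groups and on a fast algorithm for finding cyclic decompositions~\cite{Vik96,Kav07}. That algorithm is run under a time budget, because the input may not be a group. Amortized mixed-radix counters then certify the decomposition and reconstruct the multiplication table, subject to conditions on the orders of products of generators.

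We answer the question above affirmatively, and so reprove Ding's theorem with none of these ingredients.

\begin{theorem}[Main theorem]\label{thm:intro-main}
There is a deterministic $O(n^2)$-time algorithm that, given the tables of two arbitrary binary operations on an $n$-element set, decides whether they define a ring.
\end{theorem}

\begin{corollary}\label{cor:intro-field}
The same holds with ``field'' in place of ``ring''.
\end{corollary}

\paragraph{Related Work.}
The closest work is \cite{Din26}, and we keep two of its ideas. One is to establish distributivity first, so that associativity of multiplication reduces to additive generators. The other is that a row of the multiplication table can be obtained by adding two other rows. Our contribution is that one greedily chosen sum per element is enough, and that it can be checked directly on the untrusted input, for both tables.

The remaining tools are also borrowed. Restricting two variables of the distributive law to a small set appears in \cite{DFG26}. Showing that the elements satisfying a law are closed under an operation is Light's argument. The doubling bound for greedy generating sets is classical (see \cite{Mil78}), as is recording how each element was reached, in a Schreier tree or straight-line program (see \cite{Ser03}). Finally, Beals~\cite{Bea26} verifies arbitrary groups in linear time without CFSG. We know that work only through its description in \cite{Din26}, and claim no priority over it for the group test of Section~\ref{sec:abelian}.

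\section{Technical Overview}

\begin{center}
\textbf{TL;DR:} \emph{Check that the rows of a few generators behave well,\\ and that every other row is built from two earlier rows.}
\end{center}

\paragraph{Idea 1: The Axioms Are Statements About Rows.}
View the rows of the addition table, and the rows and columns of the multiplication table, as maps $S\to S$:
\[
T_x(z):=x+z,\qquad L_x(z):=xz,\qquad R_x(z):=zx.
\]
A commutative addition is associative if the maps $T_x$ commute with one another. The distributive laws say that all $L_x$ and $R_x$ are additive. Associativity of multiplication says that every $L_x$ commutes with every $R_y$. For the maps of $O(\log n)$ additive generators, these properties can be checked in time $O(n\log^2 n)$.

\paragraph{Idea 2: One Sum per Element.}
Write each non-generator, in just one way, as a sum $x+y$ of earlier elements. For that pair, check
\[
T_{x+y}=T_x\circ T_y,\qquad L_{x+y}=L_x+L_y,\qquad R_{x+y}=R_x+R_y.
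\]
This costs $O(n)$ per element. The properties in Idea~1 now pass from the generators to all of $S$, because compositions of commuting maps commute, and sums of additive maps are additive and inherit commutation.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model and conventions.}
As in \cite{Din26}, the machine is a word RAM with $O(\log n)$-bit words, $S=\{1,\dots,n\}$ with $n\ge1$, and a table lookup takes constant time. An initial scan rejects tables with an entry outside $S$. Logarithms are binary. For an abelian group $(S,+)$, we write $\End(S)$ for the ring of additive maps $S\to S$ under pointwise addition and composition.

\begin{definition}[Ring and field]
$(S,+,\cdot)$ is a \emph{ring} if $(S,+)$ is an abelian group and, for all $a,b,c\in S$,
\[
a(b+c)=ab+ac,\qquad (b+c)a=ba+ca,\qquad (ab)c=a(bc).
\]
It is a \emph{field} if, moreover, multiplication is commutative, has an identity $1\neq0$, and every nonzero element is invertible.
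\end{definition}

\paragraph{The greedy list.}
Algorithm~\ref{alg:list} lists the elements of $S$ by taking sums of elements already listed. When it runs out of sums, it takes a new element and calls it a \emph{generator}.

\begin{algorithm}[H]
\caption{\textsc{GreedyList}$(S,+)$}\label{alg:list}
\begin{algorithmic}[1]
\State start with an empty list $s_1,s_2,\dots$ and with $G\gets\emptyset$, $P\gets\emptyset$
\For{$i=1,\dots,n$}
  \If{the list has only $i-1$ entries}
    \State append any unlisted element, and add it to $G$
  \EndIf
  \For{$j=1,\dots,i$}
    \If{$s_i+s_j$ is unlisted}
      \State append $s_i+s_j$, and add the pair $(s_i,s_j)$ to $P$
    \EndIf
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Greedy list]\label{lem:list}
For any binary operation $+$ on $S$, Algorithm~\ref{alg:list} lists all of $S$ in time $O(n^2)$, and $|P|\le n$. Furthermore:
\begin{enumerate}
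\item[(a)] Every element outside $G$ equals $x+y$ for a pair $(x,y)\in P$ with $x$ and $y$ listed before it.
\item[(b)] If $(S,+)$ is an abelian group, then $|G|\le 1+\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
After round $i$ the list has at least $i$ entries, all distinct, so it ends up containing all of $S$. With an array marking the listed elements, each round takes time $O(n)$. The bound on $|P|$ and part (a) hold by construction.

For (b), suppose a generator is appended in round $i>1$. Just before this, the list is $\{s_1,\dots,s_{i-1}\}$, and the earlier rounds have listed the sum of any two of these elements. A nonempty subset of a finite group that is closed under the operation is a subgroup. These subgroups, one for each generator after the first, form together with $S$ a strictly increasing chain of $|G|$ subgroups. By Lagrange's theorem the order at least doubles at each step, so $2^{|G|-1}\le n$.
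\end{proof}

\section{Verifying Abelian Groups in Linear Time}\label{sec:abelian}

We begin with the addition table.

\begin{algorithm}[H]
\caption{\textsc{VerifyAbelian}$(S,+)$}\label{alg:abelian}
\begin{algorithmic}[1]
\State \textbf{reject} unless $+$ is commutative, has an identity $0$, and every element has a negative
\State compute $G$ and $P$ by \textsc{GreedyList}; \textbf{reject} if $|G|>1+\log n$
\For{$(x,y)\in P\cup(G\times G)$ and $z\in S$}
  \State \textbf{reject} unless $(x+y)+z=x+(y+z)$ \Comment{check (A)}
\EndFor
\State \textbf{accept}
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Abelian group verification]\label{thm:abelian}
Algorithm~\ref{alg:abelian} runs in time $O(n^2)$ and accepts exactly when $(S,+)$ is an abelian group.
\end{theorem}

\begin{proof}
The first two lines take time $O(n^2)$, and the loop takes time $O(n(|P|+|G|^2))=O(n^2)$. An abelian group is accepted, by Lemma~\ref{lem:list}(b).

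Suppose now that the algorithm accepts. Only associativity remains to be shown. With $T_x(z)=x+z$, check (A) reads
\[
T_{x+y}=T_x\circ T_y\qquad\text{for all }(x,y)\in P\cup(G\times G).
\]
The pairs in $G\times G$ give $T_g\circ T_h=T_{g+h}=T_{h+g}=T_h\circ T_g$ for all $g,h\in G$. The pairs in $P$ show, by Lemma~\ref{lem:list}(a) and induction along the list, that every $T_x$ is a composition of maps $T_g$ with $g\in G$. Hence all the maps $T_x$ commute with one another. Since $+$ is commutative, for all $a,b,c\in S$ we get
\[
(a+b)+c=T_c(T_a(b))=T_a(T_c(b))=a+(b+c).\qedhere
\]
\end{proof}

\section{Verifying Rings in Linear Time}\label{sec:ring}

The same sets $G$ and $P$ serve for the multiplication table. The theorem below establishes Theorem~\ref{thm:intro-main}.

\begin{algorithm}[H]
\caption{\textsc{VerifyRing}$(S,+,\cdot)$}\label{alg:ring}
\begin{algorithmic}[1]
\State \textbf{reject} unless \textsc{VerifyAbelian} accepts; keep its sets $G$ and $P$
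\For{$(x,y)\in P$ and $z\in S$}
  \State \textbf{reject} unless $(x+y)z=xz+yz$ and $z(x+y)=zx+zy$ \Comment{check (B)}
\EndFor
\For{$g,h\in G$ and $z\in S$}
  \State \textbf{reject} unless $g(h+z)=gh+gz$ and $(h+z)g=hg+zg$ \Comment{check (C)}
  \State \textbf{reject} unless $(gz)h=g(zh)$ \Comment{check (D)}
\EndFor
\State \textbf{accept}
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Ring verification]\label{thm:ring}
Algorithm~\ref{alg:ring} runs in time $O(n^2)$ and accepts exactly when $(S,+,\cdot)$ is a ring.
\end{theorem}

\begin{proof}
The loops again take time $O(n(|P|+|G|^2))=O(n^2)$. Checks (B)--(D) are instances of the ring axioms, so a ring is accepted.

Suppose now that the algorithm accepts. Then $(S,+)$ is an abelian group by Theorem~\ref{thm:abelian}. With $L_x(z)=xz$ and $R_x(z)=zx$, check (B) says that $L_{x+y}=L_x+L_y$ and $R_{x+y}=R_x+R_y$ for $(x,y)\in P$. By Lemma~\ref{lem:list}(a) and induction along the list,
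\begin{equation}\label{eq:span}
\text{every $L_x$ is a sum of maps $L_g$, and every $R_x$ is a sum of maps $R_g$, with $g\in G$.}
\end{equation}

\emph{Distributivity.} Fix $g\in G$, and let $X$ be the set of all $y\in S$ such that $g(y+z)=gy+gz$ for every $z\in S$. Check (C) gives $G\subseteq X$. The set $X$ is closed under addition, since for $y,y'\in X$,
\[
g(y+y'+z)=gy+g(y'+z)=gy+gy'+gz=g(y+y')+gz.
\]
So $X=S$ by Lemma~\ref{lem:list}(a), that is, $L_g\in\End(S)$. Symmetrically, $R_g\in\End(S)$. By \eqref{eq:span}, all $L_x$ and $R_x$ lie in $\End(S)$, and these are the two distributive laws.

\emph{Associativity.} Check (D) says that $R_h\circ L_g=L_g\circ R_h$ for all $g,h\in G$. As $\End(S)$ is a ring, any sum of the $L_g$ commutes with any sum of the $R_h$. By \eqref{eq:span}, for all $a,b,c\in S$,
\[
(ab)c=R_c(L_a(b))=L_a(R_c(b))=a(bc).\qedhere
\]
\end{proof}

\section{Verifying Fields in Linear Time}\label{sec:fields}

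The passage from rings to fields is the same as in \cite{Din26}.

\begin{proof}[Proof of Corollary~\ref{cor:intro-field}]
Run Algorithm~\ref{alg:ring}, and reject if it rejects. Then check that the multiplication table is symmetric, that some element $1\ne0$ has the identity map as its row, and that $1$ occurs in the row of every nonzero element. These are exactly the remaining field axioms, and each takes one scan of the table.
\end{proof}

\section*{AI Disclosure}
The proof and the text of this paper were produced by an AI system.

\begin{thebibliography}{EGKK24}

\bibitem[Bea26]{Bea26}
Beals. Work on linear-time associativity verification for groups without CFSG, 2026. As cited in \cite{Din26}.

\bibitem[CP61]{CP61}
A.~H. Clifford and G.~B. Preston. \emph{The Algebraic Theory of Semigroups, Vol.~I}. American Mathematical Society, 1961.

\bibitem[DFG+26]{DFG26}
B.~Dudek, N.~Fischer, G.~Gokaj, C.~Jin, M.~K\"unnemann, X.~Mao, and M.~Red\v{z}i\'c. Classifying identities: Subcubic distributivity checking and hardness from arithmetic progression detection. In \emph{STOC}, 2026. arXiv:2603.28843.

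\bibitem[Din26]{Din26}
Y.~Ding. Fake it until you make it: Linear-time verification of rings and fields. arXiv:2608.07272, 2026.

\bibitem[EGKK24]{EGKK24}
S.~Evra, S.~Gadot, O.~Klein, and I.~Komargodski. Verifying groups in linear time. In \emph{FOCS}, 2024.

\bibitem[Kav07]{Kav07}
T.~Kavitha. Linear time algorithms for abelian group isomorphism and related problems. \emph{J. Comput. Syst. Sci.}, 73(6), 2007.

\bibitem[Mil78]{Mil78}
G.~L. Miller. On the $n^{\log n}$ isomorphism technique. In \emph{STOC}, 1978.

\bibitem[RS00]{RS00}
S.~Rajagopalan and L.~J. Schulman. Verification of identities. \emph{SIAM J. Comput.}, 29(4), 2000.

\bibitem[Ser03]{Ser03}
\'A.~Seress. \emph{Permutation Group Algorithms}. Cambridge University Press, 2003.

\bibitem[Vik96]{Vik96}
N.~Vikas. An $O(n)$ algorithm for abelian $p$-group isomorphism and an $O(n\log n)$ algorithm for abelian group isomorphism. \emph{J. Comput. Syst. Sci.}, 53(1), 1996.

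\end{thebibliography}

\end{document}
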